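\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}\medskip}
\newcommand{\cs}{{\mathcal{S}}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\bn}{{\mathbf{n}}}
\allowdisplaybreaks

\begin{document}

\title{Levels and Tables: Short Proofs for Private Information Retrieval Under Asymmetric Traffic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit private information retrieval (PIR) of one of $M$ messages from $N$ replicated databases when the $n$th database must supply a prescribed fraction $\tau_n$ of the download. Banawan and Ulukus bounded the capacity $C(\bt)$ of this problem from above and below, and found that the bounds meet for $M=2$ and $M=3$. We give short, self-contained proofs of all three results. For the upper bound, we track the largest entropy of a single answer given the first $m$ messages. One use of the chain rule gives a scalar recursion for this quantity. For the lower bound, we show that a table of query counts can be realized whenever it satisfies one convex inequality per database. This covers the corner points and their mixtures together. For $M=2,3$, we run the converse recursion with equality and read an optimal table off the resulting water levels. This works for every $\bt$, without corner points, difference equations or time-sharing.
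\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{Chor}, a user fetches one of $M$ messages from $N$ non-colluding databases with identical contents, and no single database may learn which message is fetched. For long messages, the figure of merit is the rate, that is, the message length divided by the total download. Sun and Jafar \cite{SJ} proved that the best possible rate is $(1+\frac1N+\cdots+\frac1{N^{M-1}})^{-1}$. Tian, Sun and Chen \cite{TSC} later found a very short scheme for this unconstrained problem.

Banawan and Ulukus \cite{BU} asked what happens when the share $\tau_n$ of each database in the download is fixed in advance. Their upper bound combines an interference lemma from \cite{SJ} with an induction lemma on mutual informations. Their lower bound builds a scheme round by round for each of $\binom{M+N-1}{M}$ corner points, and then applies a time-sharing lemma. For $M=2,3$, they solve the difference equations of the scheme and compare the two bounds at each corner point. The same machinery underlies their later work on wiretapped and noisy links \cite{WTC,Noisy}. We know of no shorter proof of these results.

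In this paper, we prove the two bounds and the capacity formula from first principles. The converse rests on a two-line inequality for the largest single-answer entropy (Lemma~\ref{lem:level}). The achievability rests on one count of side information (Lemma~\ref{lem:table}), which needs no rounds or groups of databases. The main new step joins the two: when the converse inequality holds with equality, it cuts the traffic of each database into $M$ layers, and for $M\le3$ the successive differences of these layers are the query counts of an optimal scheme (Section~\ref{sec:opt}).

Several ingredients are borrowed. Removing one message at a time in the converse, querying sums of symbols, and hiding positions by random permutations all come from \cite{SJ}. The two facts about conditional entropies that open Section~\ref{sec:conv} are standard; see, e.g., \cite[Lemmas~1 and~2]{IH}. Bounding a weak database by its answer length is from \cite{BU}. So is assembling side information from single symbols, which \cite{BU} traces to \cite{WBU}. Linear constraints on the numbers of sums are used in \cite{HWS,IH} for multi-message retrieval with equal traffic. Finally, the closing remark of \cite[Section~6]{BU} observes a water-filling pattern at the corner points for $M=2,3$. We turn that pattern into a construction for all $\bt$.

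\section{System Model}
We use the model of \cite{BU}, with $M\ge2$ and entropies in $q$-ary units. The messages $W_1,\dots,W_M$ are independent and uniform on $\mathbb F_q^L$. To obtain $W_\theta$, the user sends a query $Q_n^{[\theta]}$ to database $n$. The tuple $Q_{1:N}^{[\theta]}$ is independent of $W_{1:M}$, and the answer $A_n^{[\theta]}$ is a function of $(Q_n^{[\theta]},W_{1:M})$. Fix a probability vector $\bt=(\tau_1,\dots,\tau_N)$. A scheme with total download $D$ must satisfy, for all $n$, $\theta$ and $\theta'$,
\begin{align}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:M})&\sim(Q_n^{[\theta']},A_n^{[\theta']},W_{1:M}) &&\text{(privacy)}\label{privacy}\\
H(W_\theta\mid Q_{1:N}^{[\theta]},A_{1:N}^{[\theta]})&=o(L) &&\text{(reliability)}\label{reliability}\\
H(A_n^{[\theta]})&\le\tau_nD &&\text{(traffic)}\label{traffic}
\end{align}
where $\sim$ is equality in distribution. The capacity $C(\bt)$ is the supremum of the limits of $L/D$ over sequences of such schemes with $L\to\infty$. We write $\gamma(j)=\sum_{n>j}\tau_n$ and $x^+=\max\{x,0\}$.

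\section{Main Results and Discussions}
The three statements below are Theorem~1, Theorem~2 and Corollary~2 of \cite{BU}. We begin with the upper bound.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\tau_1\ge\cdots\ge\tau_N$. Then
\begin{align}\label{upper}
C(\bt)\le\bar C(\bt)=\min_{n_1,\dots,n_{M-1}\in\{1,\dots,N\}}
\frac{1+\sum_{m=1}^{M-1}\frac{\gamma(n_m)}{n_1\cdots n_m}}{1+\sum_{m=1}^{M-1}\frac1{n_1\cdots n_m}}.
\end{align}
\end{theorem}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:conv}.

\begin{remark}
For $N>1$, put $\sigma=\sum_{i=0}^{M-2}N^{-i}$. The sequence $(N-1,N,\dots,N)$ gives $C(\bt)\le\frac{N-1+\tau_N}{N-1+\sigma}$. This is below the unconstrained capacity $\frac N{N+\sigma}$ exactly when $\tau_N<\frac{\sigma}{N+\sigma}=\frac{N^{M-1}-1}{N^M-1}$, which is the strict loss found in \cite[Corollary~1]{BU}.
\end{remark}

The lower bound needs some notation. Let $\bn=(n_0,\dots,n_{M-1})$ satisfy $1\le n_0\le\cdots\le n_{M-1}\le N$, and put $n_{-1}=0$. Group $\ell$ consists of the $g_\ell=n_\ell-n_{\ell-1}$ databases $n$ with $n_{\ell-1}<n\le n_\ell$. Let $\cs=\{\ell:g_\ell>0\}$ and $\xi_\ell=\prod_{s\in\cs\setminus\{0,\ell\}}\binom{M-2}{s-1}$. For $\ell\in\cs$, set $z_0[1]=\xi_0$ and $z_\ell[k]=0$ for $k\le\ell$. For $\max\{\ell,1\}\le k<M$, set
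\begin{align}\label{diff}
z_\ell[k+1]=(g_\ell-1)z_\ell[k]+\sum_{j\in\cs\setminus\{\ell\}}g_jz_j[k]+n_0\xi_\ell\,\mathbf 1\{k=\ell\ge2\}.
\end{align}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $D(\bn)=\sum_{\ell\in\cs}g_\ell\sum_{k=1}^M\binom Mkz_\ell[k]$. For $n$ in group $\ell$, define
\begin{align}
\tau_n(\bn)=\frac1{D(\bn)}\sum_{k=1}^M\binom Mkz_\ell[k],
\end{align}
and let $\tau_n(\bn)=0$ for $n>n_{M-1}$. Define also
\begin{align}
R(\bn)=\frac1{D(\bn)}\sum_{\ell\in\cs}g_\ell\sum_{k=1}^M\binom{M-1}{k-1}z_\ell[k].
\end{align}
Then, for any finitely many sequences $\bn_i$ and weights $\alpha_i\ge0$ with sum $1$,
\begin{align}
C\Big(\sum_i\alpha_i\bt(\bn_i)\Big)\ge\sum_i\alpha_iR(\bn_i).
\end{align}
\end{theorem}

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:ach}.

\begin{remark}
Equation \eqref{diff} merges the three difference equations of \cite{BU}, where $z_\ell$ is called $y_\ell$. The products printed there include a factor for $s=0$, which the examples of \cite{BU} take to be $1$. The upper bound is printed there with a stray factor $n_0$, which is absent from its proof and from \eqref{upper}.
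\end{remark}

\begin{corollary}[Capacity for two and three messages]\label{cor:cap}
For every $N$ and every $\bt$ with $\tau_1\ge\cdots\ge\tau_N$,
\begin{align}
C(\bt)=\bar C(\bt)=
\begin{cases}
\displaystyle\min_{1\le n_1\le N}\frac{1+\frac{\gamma(n_1)}{n_1}}{1+\frac1{n_1}}, & M=2,\\[3ex]
\displaystyle\min_{1\le n_1\le n_2\le N}\frac{1+\frac{\gamma(n_1)}{n_1}+\frac{\gamma(n_2)}{n_1n_2}}{1+\frac1{n_1}+\frac1{n_1n_2}}, & M=3.
\end{cases}
\end{align}
\end{corollary}

We prove Corollary~\ref{cor:cap} in Section~\ref{sec:opt}, without using Theorem~\ref{thm:lower}.

\begin{remark}
The argument in \cite[Section~6]{BU} checks that the bounds agree at the corner points. Since $\bar C$ is only piecewise affine, that route needs a further step: every $\bt$ must be a mixture of corner points at which one common affine piece is tight. This step is not spelled out there, and it fails for $M=4$ \cite[Section~8.1]{BU}. Our proof does not need it.
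\end{remark}

\section{Converse Proof}\label{sec:conv}
Fix a scheme. For $0\le m\le M$, consider
\begin{align}
H(A_n^{[\theta]}\mid Q_{1:N}^{[\theta]},W_{1:m})=H(A_n^{[\theta]}\mid Q_n^{[\theta]},W_{1:m}).
\end{align}
The equality holds because, given $Q_n^{[\theta]}$, the other queries are independent of $W_{1:M}$, and $W_{1:M}$ determines $A_n^{[\theta]}$. By \eqref{privacy}, the right side does not depend on $\theta$. Let $h_m$ be its maximum over $n$. Note that $h_M=0$.

\begin{lemma}[Level inequality]\label{lem:level}
For $m=1,\dots,M$,
\begin{align}\label{level}
L+h_m-o(L)\le\sum_{n=1}^N\min\{\tau_nD,\,h_{m-1}\}.
\end{align}
\end{lemma}

\begin{Proof}
Let the user request $W_m$, and write $Q=Q_{1:N}^{[m]}$ and $A=A_{1:N}^{[m]}$. Then
\begin{align}
\sum_{n=1}^N\min\{\tau_nD,\,h_{m-1}\}&\ge H(A\mid Q,W_{1:m-1})\label{c1}\\
&=I(W_m;A\mid Q,W_{1:m-1})+H(A\mid Q,W_{1:m})\ge L-o(L)+h_m.\label{c2}
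\end{align}
Here \eqref{c1} uses subadditivity, \eqref{traffic} and the definition of $h_{m-1}$. In \eqref{c2}, the first term is $L-o(L)$ by independence and \eqref{reliability}. The second term is at least $h_m$ because $A$ contains every single answer.
\end{Proof}

Now fix $n_1,\dots,n_{M-1}$. Bounding each minimum in \eqref{level} by one of its two arguments gives
\begin{align}
L+h_1-o(L)&\le D,\label{lin0}\\
L+h_{m+1}-o(L)&\le n_mh_m+\gamma(n_m)D,\qquad m=1,\dots,M-1.\label{lin}
\end{align}
Divide the $m$th inequality in \eqref{lin} by $n_1\cdots n_m$, and add all of them to \eqref{lin0}. The terms $h_1,\dots,h_{M-1}$ cancel and $h_M=0$, so
\begin{align}\label{sum}
(L-o(L))\Big(1+\sum_{m=1}^{M-1}\frac1{n_1\cdots n_m}\Big)\le D\Big(1+\sum_{m=1}^{M-1}\frac{\gamma(n_m)}{n_1\cdots n_m}\Big).
\end{align}
Letting $L\to\infty$ proves Theorem~\ref{thm:upper}.

\section{Achievability Proof}\label{sec:ach}
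We show the idea on one example, give the general scheme, and then deduce Theorem~\ref{thm:lower}.

\subsection{Motivating Example: $M=3$ Messages, $N=3$ Databases}
Let $\bt=(\frac7{12},\frac4{12},\frac1{12})$, and let $a_i,b_i,c_i$ be randomly permuted symbols of $W_1,W_2,W_3$. Table~\ref{tab:ex} recovers $a_1,\dots,a_7$ from $12$ downloads. The rate $\frac7{12}$ meets \eqref{upper} with $(n_1,n_2)=(1,2)$.

\begin{table}[h]
\centering
\caption{Queries for $W_1$ when $\bt=(\frac7{12},\frac4{12},\frac1{12})$.}\label{tab:ex}
\begin{tabular}{|c|c|c|}
\hline
Database 1 & Database 2 & Database 3\\ \hline
$a_1,\ b_1,\ c_1,\ a_2,\ b_2,\ c_2$ & & \\ \hline
 & $a_4+b_1,\ \ a_5+c_1,\ \ b_3+c_3$ & \\ \hline
$a_3+b_3+c_3$ & $a_6+b_2+c_2$ & $a_7+b_3+c_3$\\ \hline
\end{tabular}
\end{table}

Each desired symbol is either alone or added to something learned from the other databases. Databases~1 and~3 borrow the ready-made sum $b_3+c_3$. Database~2 has no such sum to borrow, so the user assembles $b_2+c_2$ from single symbols. In general, the only thing to check is that the single symbols do not run out.

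\subsection{Description of the General Scheme}
A \emph{table} is an array $y$ of real numbers $y_n[k]\ge0$, where $1\le n\le N$ and $1\le k\le M$. The entry $y_n[k]$ is the number of sums requested from database $n$ for each set of $k$ messages. Put $Y[k]=\sum_ny_n[k]$ and
\begin{align}
t_n(y)=\sum_{k=1}^M\binom Mky_n[k],\qquad L(y)=\sum_{k=1}^M\binom{M-1}{k-1}Y[k].
\end{align}
For $2\le k\le M-1$, define the \emph{shortage} $d_n[k]=(y_n[k+1]+y_n[k]-Y[k])^+$. We call $y$ \emph{admissible} if
\begin{align}\label{adm}
y_n[2]+\sum_{k=2}^{M-1}\binom{M-2}{k-1}d_n[k]\le Y[1]-y_n[1]\qquad\text{for every }n.
\end{align}
The left side is convex and positively homogeneous in $y$, and the right side is linear. Hence the admissible tables form a convex cone.

\begin{lemma}[Table criterion]\label{lem:table}
If $y$ is admissible and $t_n(y)=\tau_n$ for all $n$, then $C(\bt)\ge L(y)$.
\end{lemma}

To prove the lemma, we first build a scheme from any nonzero admissible table with integer entries. For each nonempty $S\subseteq\{1,\dots,M\}$, give database $n$ exactly $y_n[|S|]$ \emph{slots} of type $S$, listed in a fixed order. A slot of type $S$ will hold a sum of one symbol from each message in $S$. Database $n$ then has $t_n(y)$ slots, and each message occurs in exactly $L(y)$ slots overall. Take $L=L(y)$. To retrieve $W_\theta$, the user proceeds as follows.

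\begin{enumerate}
\item \emph{Permutation:} Privately reorder each message by an independent uniform permutation. The next two steps follow a fixed rule and refer to the reordered symbols.

\item \emph{Side information:} Fill all slots whose type omits $\theta$, never using a symbol twice. This takes at most $L$ symbols of each message.

\item \emph{Desired symbols:} Place the $L$ symbols of $W_\theta$ in the $L$ remaining slots, one per slot. Then complete the slots of type $\{\theta\}\cup T$, where $T\ne\emptyset$ and $\theta\notin T$, separately for each database $n$.

If $|T|=k\ge2$, database $n$ has $y_n[k+1]$ such slots, and the other databases hold $Y[k]-y_n[k]$ sums of type $T$ from step~2. Add a different one of these sums to each slot, as far as they last. This leaves $d_n[k]$ slots incomplete. Complete these slots, and all slots with $|T|=1$, with single symbols that the other databases supply in step~2, using none twice at database $n$.
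\end{enumerate}

Step~3 can be carried out. Indeed, each index $m\ne\theta$ lies in $\binom{M-2}{k-1}$ of the sets $T$ of size $k$. So the left side of \eqref{adm} is the number of single symbols of $W_m$ needed at database $n$, and the right side is the number available.

\subsection{Decodability, Privacy, and Rate}
\paragraph{Decodability:} Each symbol of $W_\theta$ is downloaded either alone or added to answers from step~2. The user subtracts those answers and recovers $W_\theta$ without error.

\paragraph{Privacy:} The list of slot types at database $n$ does not depend on $\theta$. No symbol occurs twice in this list: the desired symbols are distinct, the contents of the step-2 slots are disjoint, and each of those contents appears at database $n$ at most once. By step~1, the positions requested from each message therefore form a uniformly random sequence of distinct positions, of a length fixed by $y$, independently across messages. Thus the law of $Q_n^{[\theta]}$ does not depend on $\theta$. The query is independent of the messages, and the answer is a fixed function of the two, so \eqref{privacy} follows.

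\paragraph{Rate:} Now let $y$ be a real table as in Lemma~\ref{lem:table}. The admissible tables that vanish wherever $y$ does form a polyhedral cone defined by integer inequalities, so rational tables are dense among them. Given a small $\epsilon>0$, choose such a rational table $y'$ with $t_n(y')\le(1+\epsilon)\tau_n$ for all $n$ and $L(y')\ge L(y)-\epsilon$. For arbitrarily large integers $K$, the table $Ky'$ is integral, and its scheme satisfies \eqref{traffic} with $D=(1+\epsilon)K$. Its rate is at least $(L(y)-\epsilon)/(1+\epsilon)$. Letting $\epsilon\to0$ proves Lemma~\ref{lem:table}.

\subsection{Corner Points and Their Mixtures}
Given $\bn$, let $y_n[k]=z_\ell[k]$ for $n$ in group $\ell$, and let $y_n[k]=0$ for $n>n_{M-1}$. The zero rows satisfy \eqref{adm}. For $n$ in group $\ell$, equation \eqref{diff} reads
\begin{align}
y_n[k+1]=Y[k]-y_n[k]+n_0\xi_\ell\,\mathbf 1\{k=\ell\ge2\},\qquad \max\{\ell,1\}\le k<M.
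\end{align}
If $\ell\le1$, there is no shortage and $y_n[2]=Y[1]-y_n[1]$. If $\ell\ge2$, then $y_n[k]=0$ for $k\le\ell$, so the only shortage is $d_n[\ell]=n_0\xi_\ell$, and $\binom{M-2}{\ell-1}n_0\xi_\ell=n_0\xi_0=Y[1]$. In both cases \eqref{adm} holds with equality.

Hence $y/D(\bn)$ is admissible, and the linear maps $t_n(\cdot)$ and $L(\cdot)$ send it to $\tau_n(\bn)$ and $R(\bn)$. Any convex combination of such tables is admissible too. Applying Lemma~\ref{lem:table} to it proves Theorem~\ref{thm:lower}.

\section{Optimality for $M=2$ and $M=3$ Messages}\label{sec:opt}
Let $\tau_1\ge\cdots\ge\tau_N$ and $\varphi(x)=\sum_n\min\{\tau_n,x\}$. We first solve \eqref{level} with equality and $D=1$. This step works for every $M$.

\begin{lemma}[Water levels]\label{lem:water}
Let $R=\bar C(\bt)$. There are levels $1=x_0\ge x_1\ge\cdots\ge x_M=0$ with
\begin{align}\label{water}
R+x_m=\varphi(x_{m-1}),\qquad m=1,\dots,M.
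\end{align}
Moreover, a non-decreasing sequence attains the minimum in \eqref{upper}.
\end{lemma}

\begin{Proof}
For $r\in[0,1]$, put $x_0=1$ and $x_m=\varphi(x_{m-1})-r$. Since $x_1=1-r\le x_0$ and $\varphi$ is non-decreasing on $\mathbb R$, the $x_m$ are non-increasing in $m$. We have $x_M=1$ at $r=0$ and $x_M\le0$ at $r=1$. By continuity, we can fix $r$ with $x_M=0$. Then $x_1<\tau_1$, since otherwise $\varphi(x_1)=1$ and $x_1=x_2=\cdots=x_M>0$.

For every $n_m$ we have $\varphi(x_m)\le n_mx_m+\gamma(n_m)$. Equality holds for $n_m=|\{n:\tau_n>x_m\}|$, and these numbers are at least $1$ and non-decreasing in $m$. So \eqref{lin0} and \eqref{lin} hold with $r,1,x_m$ in place of $L-o(L),D,h_m$, and they are equalities for this choice. The summation leading to \eqref{sum} shows that $r$ is at most every ratio in \eqref{upper} and equals the one for this choice. Thus $r=\bar C(\bt)$.
\end{Proof}

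Cut the traffic of each database at these levels into \emph{layers}
\begin{align}
u_n[m]=\min\{\tau_n,x_{m-1}\}-\min\{\tau_n,x_m\}\ge0,\qquad U[m]=\sum_nu_n[m].
\end{align}
Then $\sum_{m=1}^Mu_n[m]=\tau_n$ and $U[m]=\varphi(x_{m-1})-\varphi(x_m)$. By \eqref{water}, $U[M]=R$, and $U[m]=x_m-x_{m+1}$ for $m<M$. In words, the total traffic in one layer equals the thickness of the next layer down. A database that reaches a layer fills the one below it, so for $m<M$,
\begin{align}\label{layer}
u_n[m+1]\le U[m],\qquad\text{with equality if }u_n[m]>0.
\end{align}

By Theorem~\ref{thm:upper} and Lemmas~\ref{lem:table} and~\ref{lem:water}, Corollary~\ref{cor:cap} follows once we find an admissible table with $t_n(y)=\tau_n$ and $L(y)=R$. We take successive differences of the layers:
\begin{align}\label{table}
y_n[1]=u_n[1],\qquad y_n[2]=u_n[2]-u_n[1],\qquad y_n[3]=u_n[3]-2u_n[2]+u_n[1],
\end{align}
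where the last entry is used only for $M=3$. Direct substitution gives $t_n(y)=\sum_mu_n[m]=\tau_n$ and $L(y)=U[M]=R$ in both cases. It remains to check non-negativity and \eqref{adm}.

\subsection{$M=2$ Messages}
By \eqref{layer}, either $u_n[1]=0$ or $u_n[2]=U[1]\ge u_n[1]$, so $y_n[2]\ge0$. Also $u_n[2]\le U[1]=Y[1]$. Together,
\begin{align}\label{two}
0\le y_n[2]\le Y[1]-y_n[1],
\end{align}
which is all that is required.

\subsection{$M=3$ Messages}
The same argument gives \eqref{two}. If $u_n[2]=0$, then $y_n[3]\ge0$ by \eqref{table}. Otherwise $u_n[3]=U[2]$ by \eqref{layer}, and \eqref{two} gives
\begin{align}
y_n[3]=\sum_{j\ne n}u_j[2]-y_n[2]\ge\sum_{j\ne n}\big(u_j[2]-u_j[1]\big)=\sum_{j\ne n}y_j[2]\ge0.
\end{align}
Finally, \eqref{adm} holds because, by \eqref{layer},
\begin{align}
y_n[1]+y_n[2]+d_n[2]=\max\big\{u_n[2],\ u_n[3]-U[2]+U[1]\big\}\le U[1]=Y[1].
\end{align}
This proves Corollary~\ref{cor:cap}.

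\begin{remark}
For $\bt=(\frac7{12},\frac4{12},\frac1{12})$, the levels are $x_1=\frac5{12}$ and $x_2=\frac3{12}$. In units of $\frac1{12}$, the three databases have layers $(2,2,3)$, $(0,1,3)$ and $(0,0,1)$. Then \eqref{table} gives the rows $(2,0,1)$, $(0,1,1)$ and $(0,0,1)$, which are the counts in Table~\ref{tab:ex}.
\end{remark}

\begin{remark}
For $M=4$, the next difference can be negative. At $\bt=(\frac58,\frac38)$, the second database has layers $\frac18(0,0,1,2)$, whose third difference is $-\frac18$. This is the corner of the upper bound that the scheme of \cite[Section~8.1]{BU} does not reach, and we do not close that gap.
\end{remark}

\section{Conclusion}
We reproved the Banawan--Ulukus upper bound, lower bound and capacity formula for PIR under asymmetric traffic constraints. The upper bound follows from a scalar recursion for the largest single-answer entropy, and the lower bound from one convex condition on query counts. For two and three messages, the equality case of the recursion directly supplies a table that meets this condition, for every $N$ and every $\bt$.

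\end{document}
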